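\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcA}{\mathcal{A}}

\title{A Short Proof of Non-uniform Language Generation in the Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{cp24} and, independently, \citet{lrt24} proved that every countable collection of languages can be generated non-uniformly: the number of distinct examples needed depends on the target language, but not on how it is enumerated.

We give a simpler proof, with the quantitative bound of Charikar and Pabbaraju. A language \emph{vetoes} a string if it contains the sample but not that string. The generator outputs the unseen string whose first veto comes latest. Once the target is under consideration, a wrong output forces the sample to \emph{equal} an intersection of the target with earlier languages, and the theorem follows. The argument never asks whether an intersection is infinite. It also proves more: the generator errs on fewer than $2^i$ samples from the $i$-th language, whatever the collection.

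The same rule, applied to a finite pool of candidates, gives the membership query theorem of \citet{km24}. We also shorten the proof that membership queries do not suffice for non-uniform generation.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that the strings of an unknown language are revealed one by one, and that we know only that the language occurs in a list $L_1,L_2,\ldots$. After each example, we must propose a string of the language that has not been revealed yet. Naming the language itself is in general impossible, even in the limit \citep{gold67,angluin80}. Yet \citet{km24} showed that, for every list, the proposals can be made correct from some time onward.

With their algorithm, an adversary can postpone this time by withholding a few informative strings. Raman and Tewari, in an early version of \citet{lrt24}, asked whether this can always be prevented. Can a generator be sure to succeed after a number of distinct examples that depends only on the target and the list? The main theorem of \citet{cp24}, obtained independently by \citet{lrt24}, says that it can.

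The proofs of this theorem that we know have a common plan. They construct an infinite set, show that it lies inside the target once the sample is large, and draw an unseen string from it. The effort goes into making the set small enough to be safe while keeping it infinite. But the generator owes only one string. If that string is chosen directly, by an extremal rule, then this part of the proof disappears.

\subsection{Overview of Results}
\label{sec:overview}

Write $m_\mcC(L_i)$ for the size of the largest finite set obtained by intersecting $L_i$ with some of $L_1,\ldots,L_{i-1}$. We prove the following in Section~\ref{sec:ub}.

\begin{theorem}[Non-uniform Generation for Countable Collections]
\label{thm:main}
A single algorithm non-uniformly generates from every countable collection $\mcC=\{L_1,L_2,\ldots\}$. If the target is $L_i$, its output is correct whenever it has seen at least $\max(i,\,m_\mcC(L_i)+1)$ distinct strings. Moreover, the output depends only on the set of strings seen, and it is wrong for fewer than $2^i$ of the nonempty finite subsets of $L_i$.
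\end{theorem}

The first two sentences are Theorems 1 and 6 of \citet{cp24}. The third is a by-product of the new proof, which is one application of maximality followed by a count. No earlier result is used.

Section~\ref{sec:oracles} concerns implementation. The bound on the number of examples can be achieved with the oracles used by Charikar and Pabbaraju. It can also be achieved with an oracle that only says whether a search will succeed. With membership queries alone, the rule still generates in the limit. Our last result is a short proof of the complementary lower bound.

\begin{theorem}[Membership Query Lower Bound; {\citealp[Theorem 2]{cp24}}]
\label{thm:lb-overview}
No deterministic algorithm whose only access to the languages is through membership queries generates non-uniformly from all collections of two languages.
\end{theorem}

The results of \citet{cp24} on exhaustive generation and on feedback are separate from these, and we do not treat them.

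\subsection{Related Work}
\label{sec:related}

\paragraph{Proofs through infinite intersections.}
The algorithm of \citet{cp24} scans $L_1,\ldots,L_t$ and keeps a running intersection of languages that contain the sample. It skips any language that would make the intersection finite. The analysis maintains two invariants, shows by contradiction that the target is not skipped, and checks that the rest of the scan does no harm. \citet{lrt24} derive the theorem from a characterization in terms of the closure dimension. \citet{cp25} improve the generation times by reordering the list before the scan. Intersections of candidate languages are also used by \citet{kw25} and \citet{mvyz25}, for partial and contaminated enumerations.

The closest short argument that we know is due to \citet[Theorem 1.1]{kmsv26}. Given one example $x\in\N$, they intersect those of $L_1,\ldots,L_n$ that contain $x$, for the largest $n\le x$ that leaves the intersection infinite. They then confine the bad examples to an initial segment of $\N$ together with a finite union of finite intersections. Applied to the largest example seen, this yields non-uniform generation, with a threshold that depends on which strings lie in those intersections.

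Our proof keeps two ingredients of these arguments. One is a growing cutoff on the list; reading it off the numerical value of an example is borrowed from \citet{kmsv26}. The other is that finitely many languages have finitely many intersections, which \citet{km24} already used for finite collections. What we remove is the infinite set, the test for infiniteness, and the reasoning needed to maintain them. The earlier proofs are already short, and the saving lies in omitting this step altogether.

\paragraph{Choosing a string by a vote.}
\citet{kpr26} output the unseen string that wins a weighted vote among the consistent languages. They update the weights in each round and use a potential function to bound the number of mistakes. For finite collections, they also observe that the winner lies in all consistent languages whenever some unseen string does. Our rule can be viewed as such a vote with the weights frozen at $2^{-j}$, although the proof needs no weights.

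\paragraph{Finite intersections as hard samples.}
It is well known that a generator can be defeated by presenting it with all of a finite intersection. This drives the lower bounds of \citet{lrt24} and \citet{cp25}, and the necessity part of the characterization of \citet{lhjg26}. Our proof is the converse observation: apart from the cutoff, these are the only samples on which a generator has to fail.

\section{Preliminaries}
\label{sec:prelims}

We number the strings of $\Sigma^*$, say by length and then alphabetically, and so identify $\Sigma^*$ with $\N=\{1,2,\ldots\}$. A language is an infinite subset of $\N$. A collection is given as a list $\mcC=\{L_1,L_2,\ldots\}$; a finite list is padded by repeating its last language.

\subsection{Generation in the Limit}

An enumeration of a target $K\in\mcC$ is a sequence $x_1,x_2,\ldots$ whose set of terms is $K$. The \emph{sample} at time $t$ is the set $S_t=\{x_1,\ldots,x_t\}$. After reading $x_t$, the algorithm outputs a string $z_t$, which is \emph{correct} if $z_t\in K\setminus S_t$. As in \citet{cp24}, we first treat an algorithm as a map from inputs to outputs, and then discuss the oracles needed to evaluate it. A \emph{membership query} asks whether $w\in L_j$, for a string $w$ and an index $j$ of the algorithm's choice.

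\begin{definition}[\citealp{km24}]
An algorithm \emph{generates in the limit} from $\mcC$ if, on each enumeration of each $K\in\mcC$, all but finitely many of its outputs are correct.
\end{definition}

\subsection{Non-uniform Generation}

\begin{definition}[\citealp{lrt24}]
An algorithm \emph{non-uniformly generates} from $\mcC$ if each $K\in\mcC$ has a finite threshold $t^*(\mcC,K)$ such that, on all enumerations of $K$, the output $z_t$ is correct whenever $|S_t|\ge t^*(\mcC,K)$.
\end{definition}

\begin{definition}[Non-uniform complexity; \citealp{cp24}]
\label{def:m}
Among the at most $2^{i-1}$ sets
\[
L_i\cap\bigcap_{j\in J}L_j,\qquad J\subseteq\{1,\ldots,i-1\},
\]
let $m_\mcC(L_i)$ be the largest size of a finite one, or $0$ if none is finite.
\end{definition}

\section{Non-uniform Generation for Countable Collections}
\label{sec:ub}

\paragraph{Algorithm.}
Given a sample $S$, let $n=\max S$. Say that $L_j$ \emph{vetoes} a string $z$ if $S\subseteq L_j$ and $z\notin L_j$. Let $v(z)$ be the least $j\le n$ such that $L_j$ vetoes $z$, or $n+1$ if there is none. Output the least string $G(S)$ that maximizes $v$ over $\N\setminus S$.

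\medskip
The maximum exists because $v$ takes at most $n+1$ values. The output is unseen by construction, so the only possible error is to miss the target.

\begin{theorem}
\label{thm:errors}
Let $S$ be a nonempty finite subset of $L_i$ with $\max S\ge i$. If $G(S)\notin L_i$, then
\begin{equation}
\label{eq:key}
S=\bigcap\,\{L_j : j\le i,\ S\subseteq L_j\}.
\end{equation}
\end{theorem}

\begin{proof}
The language $L_i$ vetoes $G(S)$, so $v(G(S))\le i$. By maximality, $v(z)\le i$ for every $z\notin S$. Thus every string outside $S$ is missing from some $L_j\supseteq S$ with $j\le i$, which is \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:errors}, a sample $S\subseteq L_i$ on which $G$ errs is either a nonempty subset of $\{1,\ldots,i-1\}$ or one of the finite sets in Definition~\ref{def:m}. Hence $|S|<i$ or $|S|\le m_\mcC(L_i)$, and there are at most $(2^{i-1}-1)+2^{i-1}<2^i$ such samples.
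\end{proof}

This completes the proof of the main theorem. The rest of the section comments on the rule and its implementation.

Both kinds of exceptional sample reflect real obstacles. If $S$ satisfies \eqref{eq:key}, then any output is wrong for one of the languages on the right-hand side. Some cutoff is also needed. For the languages $L_j=\N\setminus\{j\}$, every $m_\mcC(L_j)$ is $0$, but an unseen output $z$ is always wrong for the consistent language $L_z$.

The next example shows how the rule differs from the scan of \citet{cp24}.

\begin{example}
Let $E$ and $O$ be the even and the odd numbers, and let $A=\{3,\ldots,N\}$ with $N\ge3$. Take $L_1=A\cup E$ and $L_2=A\cup O$, with target $L_2$. On a sample $S\subseteq A$, the scan discards $L_2$, since $L_1\cap L_2=A$ is finite. It may then output $2$, and so err on every nonempty subset of $A$. The rule $G$ outputs a string of $A\setminus S$ as long as one exists. Among these samples it errs only on $A$ itself.
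\end{example}

\subsection{Implementation with Oracles}
\label{sec:oracles}

Each value $v(z)$ can be computed with finitely many membership queries, so the only issue is the maximization over an infinite set. Suppose that we maximize only over a nonempty \emph{pool} of unseen strings. The reasoning of Theorem~\ref{thm:errors} then reads:
\begin{equation}
\label{eq:pool}
\text{if $S\subseteq L_i$, $i\le n$, and some $z$ in the pool has $v(z)>i$, then the output lies in $L_i\setminus S$.}
\end{equation}
Indeed, the output also has $v>i$, so $L_i$ does not veto it.

For $0\le k\le n$, let $I_k$ be the intersection of those of $L_1,\ldots,L_k$ that contain $S$, an empty intersection being $\N$. Then $v(z)>k$ exactly when $z\in I_k$.

\begin{proposition}
\label{prop:oracles}
Assume access to membership queries.
\begin{enumerate}
\item[(a)] With an oracle that says whether finitely many given languages share a string outside a given finite set, $G$ can be computed.
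\item[(b)] With the oracle of \citet{cp24}, which says whether finitely many given languages have infinite intersection, the threshold $\max(i,m_\mcC(L_i)+1)$ can be achieved.
\item[(c)] With no further oracle, generation in the limit can be achieved \citep{km24}.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Use the oracle to find the largest $k\le n$ with $I_k\ne S$; note that $I_0\neq S$. The maximizers of $v$ are the strings of $I_k\setminus S$. Search for the least one.

(b) Use the pool $\{\min(I_k\setminus S) : 0\le k\le n,\ I_k\text{ infinite}\}$, which can be found by search. Suppose $S\subseteq L_i$ and $|S|\ge\max(i,m_\mcC(L_i)+1)$. Then $i\le n$, and $I_i$ is one of the sets in Definition~\ref{def:m}. It has more than $m_\mcC(L_i)$ elements, so it is infinite and contributes a string with $v>i$. Apply \eqref{eq:pool}.

(c) Use the pool $\{\min(L_j\setminus S): j\le n\}$; these searches end because the languages are infinite. Fix an enumeration of $L_i$. If $L_i\not\subseteq L_j$, then eventually $S_t\not\subseteq L_j$. So for all large $t$ we have $n\ge i$, and each of $L_1,\ldots,L_i$ that contains $S_t$ contains all of $L_i$. The string $\min(L_i\setminus S_t)$ then has $v>i$. Apply \eqref{eq:pool}.
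\end{proof}

The eventual elimination of languages in (c) is the observation of Kleinberg and Mullainathan. Their critical languages, and the finite approximations used to compare them, are no longer needed.

Part (a) gives a concrete measure of what the new proof avoids. If membership is uniformly decidable, the question in (a) asks whether a search terminates, so an oracle for the halting problem answers it. That oracle cannot in general answer the question in (b). To see this, let $A_e$ be the set of stages at which a new element enters the $e$-th computably enumerable set $W_e$. The languages $A_e\cup E$ and $A_e\cup O$ are uniformly decidable, and their intersection is infinite exactly when $W_e$ is. The set $\{e: W_e\text{ is infinite}\}$ is $\Pi^0_2$-complete \citep[Chapter IV]{soare87}, and hence is not decidable from the halting problem.

\section{Lower Bound for Membership Queries}
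\label{sec:lb}

Proposition~\ref{prop:oracles} uses an extra oracle to obtain non-uniformity, and Theorem~\ref{thm:lb-overview} says that this is unavoidable. The idea, due to \citet{cp24}, is to keep the unseen common strings of two languages out of reach of the algorithm's queries. They assign strings to the languages as the queries arrive, and treat a non-terminating run as a separate case. We instead let parity make the assignment, and run the algorithm only on collections that are already fully defined.

\begin{theorem}
\label{thm:lb}
Let $\mcA$ be a deterministic algorithm that accesses a collection only through membership queries. Suppose that, for every collection of two languages and every enumeration of either, $\mcA$ produces each output after finitely many queries. Then there is a collection of two languages from which $\mcA$ does not non-uniformly generate.
\end{theorem}

\begin{proof}
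For $A\subseteq\{2,3,\ldots\}$, let $\mcC_A=\{A\cup E,\ A\cup O\}$, where $E$ and $O$ are the even and the odd numbers. These are two distinct infinite languages with intersection $A$.

We choose $x_1<x_2<\cdots$, starting from $x_1=2$. Given $S_t=\{x_1,\ldots,x_t\}$, run $\mcA$ on the collection $\mcC_{S_t}$ with input $x_1,\ldots,x_t$. This input begins an enumeration of either language, so the run makes finitely many queries and produces a $t$-th output $z_t$. Choose $x_{t+1}$ larger than $x_t$, than $z_t$, and than every string queried in the run.

Now let $A=\{x_1,x_2,\ldots\}$. The collections $\mcC_A$ and $\mcC_{S_t}$ agree on all strings below $x_{t+1}$, so $\mcA$ also outputs $z_t$ when run on $\mcC_A$ with input $x_1,\ldots,x_t$. Since $z_t<x_{t+1}$, either $z_t\in S_t$ or $z_t\notin A$. In both cases $z_t$ is wrong for at least one language of $\mcC_A$, and $x_1,\ldots,x_t$ begins an enumeration of that language. This holds for every $t$, and $|S_t|=t$. The two languages of $\mcC_A$ therefore cannot both have finite thresholds.
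\end{proof}

\end{document}
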